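# Generic existence of multivariate gamma distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the shape parameters $\alpha$ for which $\det(I+\Sigma T)^{-\alpha}$, with $T$ diagonal, is the Laplace transform of a probability law on $\mathbb R_+^n$. The known general sufficient condition requires $\alpha$ to be of order $n$, unless $2\alpha$ is an integer. We show that $\alpha\ge n^{1/2+\varepsilon}$ suffices under an explicit nondegeneracy condition on $\Sigma^{-1}$. The condition holds with overwhelming probability after a very small random perturbation of an arbitrary matrix, and in this setting the exponent $1/2$ is optimal. With no condition on the covariance matrix $\Sigma$, we show that the derivatives of the transform alternate in sign up to order $\exp(n^{\varepsilon/20})$.

*MSC:* 60E10, 62H10, 15A15. *Keywords:* Multivariate gamma distribution, permanental vector, $\alpha$-permanent, Wishart distribution.

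## 1. Introduction

This article concerns the existence of the multivariate gamma distribution of Krishnamoorthy and Parthasarathy (1951). Given an $n\times n$ covariance matrix $\Sigma$ and $\alpha>0$, this is the law on $\mathbb R^n_+$ with Laplace transform
$$\det(I+\Sigma T)^{-\alpha},\qquad T=\operatorname{diag}(t_1,\dots,t_n).\tag{1.1}$$
It is also known as the law of a permanental vector, and it underlies the proof of the Gaussian correlation inequality in Royen (2014). If $2\alpha\in\mathbb N$ or $2\alpha>n-1$, it is the law of the diagonal of a Wishart matrix. For other values of $\alpha$ there is no Wishart matrix of full scale, but the law of its diagonal may still exist. The basic question is how large $\alpha$ has to be. The main difficulty is that the inverse transform of (1.1) is an $n$-dimensional oscillatory integral, whose value can be far smaller than the integral of its modulus.

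Earlier results on this question include the following:

- Griffiths (1984) and Bapat (1989) characterize the matrices $\Sigma$ for which every $\alpha>0$ is allowed;
- Vere-Jones (1997) expresses existence through the nonnegativity of $\alpha$-permanents;
- Brändén (2012), using results of Scott and Sokal (2014), shows that only $2\alpha\in\mathbb N$ is allowed in all dimensions at once. The obstruction comes from the theorem of Gindikin (1975), and in dimension $n$ it excludes values of $\alpha$ up to order $\sqrt n$;
- Royen (2016) proves existence for all $\Sigma$ when $2\alpha>\lfloor (n-1)/2\rfloor$, and asks whether values below this bound can fail;
- Wei (2026) proves that the power $-\alpha$ of any hyperbolic polynomial in $n$ variables is a Laplace transform when $\alpha\ge4096n^2$.

This leaves a gap between the orders $\sqrt n$ and $n$. We close it for generic matrices, in the sense of the smoothed analysis of Spielman and Teng (2004): the threshold is $n^{1/2+o(1)}$. We do not determine the threshold in the worst case over $\Sigma$. For arbitrary $\Sigma$ we prove the sign conditions required for existence only up to a very high order.

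Section 2 contains the definitions and three main results:

- Theorem 2.5 gives existence for $\alpha\ge n^{1/2+\varepsilon}$ whenever no diagonal shift of $\Sigma^{-1}$ has many very small eigenvalues.
- Theorem 2.6 shows that this covers randomly perturbed matrices, and that the exponent cannot be lowered.
- Theorem 2.7 gives nonnegativity of $\alpha$-permanents for every $\Sigma$.

Theorem 2.6 is derived from Theorem 2.5 in Section 3. Theorem 2.7 is proved in Section 4 and is used in Section 5 to prove Theorem 2.5.

## 2. Definitions and main results

### 2.1. Multivariate gamma distributions

Let $\mathbb S_k$ be the space of real symmetric $k\times k$ matrices and $\mathbb S_k^+$ the positive semidefinite cone. We write $|\cdot|$ for Euclidean and Hilbert–Schmidt norms, $\|\cdot\|$ for operator norms and $\|\cdot\|_s$ for $L^s$-norms. For a multi-index, $|\mathbf m|=\sum m_i$. Inner products are extended bilinearly to complex vectors. Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$, and $T$ always denotes a real diagonal matrix.

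Throughout, $\varepsilon\in(0,1/2)$ is fixed and $n\ge n_0(\varepsilon)$. The positive constants $C,c$ depend only on $\varepsilon$.

**Definition 2.1.** A number $\alpha>0$ is *admissible* for $\Sigma\in\mathbb S_n^+$ if (1.1) is the Laplace transform of a probability measure on $\mathbb R_+^n$.

**Theorem 2.2** [Gindikin (1975)]. *For $\gamma>0$, the function $\det(u)^{-\gamma}$ on the positive definite $k\times k$ matrices is the Laplace transform of a positive measure if and only if $2\gamma\in\mathbb N$ or $2\gamma>k-1$. The measure lives on $\mathbb S_k^+$, and for $2\gamma=k+1$ it is a multiple of Lebesgue measure on this cone.*

Set $\operatorname{per}_\alpha A=\sum_\pi\alpha^{\mathrm{cyc}(\pi)}\prod_iA_{i\pi(i)}$, where $\mathrm{cyc}(\pi)$ is the number of cycles of the permutation $\pi$. Let $A[\mathbf m]$ arise from $A$ by repeating row and column $i$ exactly $m_i$ times. By Vere-Jones (1997), for small $Z=\operatorname{diag}(z)$,
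$$\det(I-AZ)^{-\alpha}=\sum_{\mathbf m}\operatorname{per}_\alpha(A[\mathbf m])\,\frac{z^{\mathbf m}}{\mathbf m!}.\tag{2.1}$$
For $Q\succ0$ we define
$$P_\gamma(Q,\mathbf m):=(-\partial_t)^{\mathbf m}\det(Q+T)^{-\gamma}\big|_{t=0}=\det(Q)^{-\gamma}\operatorname{per}_\gamma(Q^{-1}[\mathbf m]).\tag{2.2}$$

We shall use one step of the Bartlett decomposition. It remains valid when there is no Wishart law.

**Lemma 2.3.** *Let $\gamma>0$, let $e\in\mathbb R^k$ be a unit vector, and let $u$ be complex symmetric with $\operatorname{Re}u\succ0$. Then*
$$\det(u)^{-\gamma}=\frac{\pi^{-(k-1)/2}}{\Gamma(\gamma)}\int_{\mathbb R^k}|\langle\xi,e\rangle|^{2\gamma-1}e^{-\langle\xi,u\xi\rangle}d\xi\cdot\det(u|_{e^\perp})^{-(\gamma-1/2)}.$$

*Proof.* Integration over $e^\perp$ produces $\pi^{(k-1)/2}\det(u|_{e^\perp})^{-1/2}$. What remains is a gamma integral with rate $\det u/\det(u|_{e^\perp})$. ∎

### 2.2. Existence for rigid matrices

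**Definition 2.4 (Rigidity).** A matrix $K\in\mathbb S_n$ is *$(r,\delta)$-rigid* if, for every $T$, the matrix $K-T$ has at most $r$ eigenvalues of modulus at most $\delta\|K\|$.

**Theorem 2.5 (Existence).** *Let $K\succ0$ be $(r,\delta)$-rigid with $\delta\ge\exp(-n^{\varepsilon/50})$. Then every real $\alpha\ge\max(2r,n^{1/2+\varepsilon})$ is admissible for $K^{-1}$.*

Let $U\in\mathbb S_n$ have independent entries on and above the diagonal, uniformly distributed on $[-1,1]$.

**Theorem 2.6 (The generic threshold).** *Let $K=K_0+\sigma U$.*

*(a) Suppose that $\sigma\ge\exp(-n^{\varepsilon/60})$ and $2n\sigma I\preceq K_0\preceq I$. With probability at least $1-e^{-n}$, all real $\alpha\ge n^{1/2+\varepsilon}$ are admissible for $K^{-1}$.*

*(b) There is $K_0$ with $\frac12I\preceq K_0\preceq I$ such that, for $\sigma\le n^{-C}$ and every realization of $U$, no $\alpha$ with $2\alpha<\sqrt{2n}-3$ and $2\alpha\notin\mathbb N$ is admissible for $K^{-1}$.*

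### 2.3. Arbitrary covariance matrices

**Theorem 2.7 (Nonnegativity of $\alpha$-permanents).** *Let $\alpha\ge n^{1/2+\varepsilon}$ and $\Sigma\in\mathbb S_n^+$. Then $\operatorname{per}_\alpha(\Sigma[\mathbf m])\ge0$ whenever $\max_im_i\le\exp(n^{\varepsilon/20})$.*

**Remark 2.8.** By (2.2), the corresponding derivatives of (1.1) alternate in sign on all of $\mathbb R_+^n$. Removing the restriction on $\mathbf m$ would give existence for every $\Sigma$, but our proof does not achieve this. Rigidity is not necessary for existence, as $K=I$ shows.

For $\alpha>n/2$, Theorems 2.5 and 2.7 follow from Theorem 2.2. In their proofs we therefore assume $n^{1/2+\varepsilon}\le\alpha\le n/2$.

## 3. Applications to random matrices

### 3.1. Proof of Theorem 2.6(a)

We have $0\prec K\preceq2I$. Put $r=\lceil2\sqrt n\rceil$ and $h=\sigma^2n^{-8}$. By Theorem 2.5, it is enough to bound by $e^{-n}$ the probability that some $K-T$ has $r$ eigenvalues in $[-h,h]$.

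Let $G=(K-T-ih)^{-1}$. On that event $\operatorname{Im}G\succeq OO^\top/(2h)$, where $O$ has $r$ orthonormal columns. Choose a set $S$ of $r$ rows of $O$ with maximal $|\det O_S|$. By Cramer's rule the entries of $OO_S^{-1}$ are bounded by one. Hence $\|O_S^{-1}\|\le n$ and $\operatorname{Im}G_{SS}\succeq I/(2hn^2)$.

The identity $(t_j+ih)Ge_j=GKe_j-e_j$ and the bound $\|G\|\le 1/h$ give $\|\partial G/\partial t_j\|\le Ch^{-2}(1+t_j^2)^{-1}$. We may thus move $T$ to a fixed grid in the variables $\arctan t_j$, with $(Cn^3/h)^n$ points, and retain $\operatorname{Im}G_{SS}\succeq I/(4hn^2)$. This implies $\|(G_{SS})^{-1}\|\le4hn^2$.

By the Schur complement formula, $(G_{SS})^{-1}$ is the sum of $\sigma U_{SS}$ and a matrix independent of $U_{SS}$. Since $r(r+1)/2\ge2n$, a union bound gives probability at most
$$2^n(Cn^3/h)^n(4hn^2/\sigma)^{2n}\le(C/n)^n\le e^{-n}.\qquad∎$$

### 3.2. Proof of Theorem 2.6(b)

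Let $\rho$ be the largest integer with $\rho(\rho+1)/2\le n$, so that $\rho-1>\sqrt{2n}-3$. Let $V$ be the $n\times\rho$ matrix whose nonzero rows are the vectors $e_a$ and $e_a+e_b$, $a<b$. Put $O=V(V^\top V)^{-1/2}$ and $K_0=I-OO^\top/2$. The map $T\mapsto O^\top TO$ is onto $\mathbb S_\rho$ and has a right inverse of norm at most $n^C$.

Write $K_1=K-\frac12I+T=\frac12(I-OO^\top)+E$, where $E=\sigma U+T$. The Schur complement of $K_1$ on the range of $O$ equals $O^\top EO$ up to a continuous error of norm at most $C\|E\|^2$. If $\sigma$ is a sufficiently small negative power of $n$, Brouwer's theorem gives $T$ with $\|T\|\le n^C\sigma$ for which this Schur complement vanishes. Then $K_1\succeq0$, and its kernel is spanned by the columns of a matrix $O_1$ with $\|O_1-O\|\le C\|E\|$. In particular, $T\mapsto O_1^\top TO_1$ is still onto.

Suppose that $\alpha$ is admissible. By Landau's theorem on Laplace transforms of positive measures, applied along lines, $\det(K+T)^{-\alpha}$ is a Laplace transform on the whole convex set $\{K+T\succ0\}$. If $O_1^\top TO_1\succ0$, then $K_1+\lambda T\succ0$ for small $\lambda>0$, and $\lambda^{-\rho}\det(K_1+\lambda T)$ tends to a fixed multiple of $\det(O_1^\top TO_1)$. By the continuity theorem, $\det(u)^{-\alpha}$ is a Laplace transform in size $\rho$. Theorem 2.2 now gives the claim. ∎

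## 4. Proofs for $\alpha$-permanents

In this section we put
$$\eta=n^{-\varepsilon/10},\qquad D=1/\eta,\qquad\mu=\eta^8\alpha .$$
Then
$$nD/\mu=o(\sqrt n),\qquad\mu\ge\sqrt n,\qquad nD=o(\eta^6\alpha^2).\tag{4.1}$$

We use four standard facts about a standard Gaussian vector $g$ with an independent copy $\tilde g$; see Pisier (1986), Ledoux and Talagrand (1991) and Tropp (2015).

- **(G1)** If $F$ is real and $\lambda$-Lipschitz, then $\mathbb Ee^{F(g)-\mathbb EF(g)}\le e^{\lambda^2/2}$.
- **(G2)** For a seminorm $p$, we have $\mathbb Ep(F(g)-\mathbb EF(g))\le2\,\mathbb Ep(dF(g)\tilde g)$. If $F$ is $\lambda$-Lipschitz with values in a Euclidean space $L$, this is at most $2\lambda\,\mathbb Ep(g_L)$, with $g_L$ standard Gaussian in $L$.
- **(G3)** A centered Gaussian matrix $A$ with at most $n^C$ rows and columns satisfies $(\mathbb E\|A\|)^2\le C\log n\cdot\max(\|\mathbb EAA^\top\|,\|\mathbb EA^\top A\|)$.
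- **(G4)** A set $\mathcal S$ with $\mathbb E\sup_{x\in\mathcal S}\langle x,g\rangle\le w$ is covered by $\exp(Cw^2/\rho^2)$ balls of radius $\rho$ centered in $\mathcal S$.

By approximation, the Lipschitz statements also apply to functionals of a Brownian path on $[0,1]$, with the supremum norm.

### 4.1. Random contours

Deforming a contour to remove the phase of an integrand is a familiar idea; see Sjöstrand and Wang (1999) and Alexandru et al. (2022). We use a deformation adapted to a Brownian motion, so that no Jacobian determinant appears. It solves a complex version of the first-order condition in the variational formula of Boué and Dupuis (1998).

Let $L$ be a Euclidean space and $B$ a Brownian motion in $L$. Write $\mathbb E_t$ for conditional expectation given its past, and consider
$$X_t=B_t+\int_0^tZ_s\,ds,\qquad Z_t=\zeta(t,X_t)\in L^{\mathbb C}.\tag{4.2}$$
The first lemma is a standard construction for forward–backward equations.

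**Lemma 4.1.** *Let $\Phi:L^{\mathbb C}\to L^{\mathbb C}$ be bounded and $\frac18$-Lipschitz. There is a function $\zeta$, $\frac14$-Lipschitz in space and with values in the closed convex hull of the range of $\Phi$, such that (4.2) satisfies $Z_t=\mathbb E_t\Phi(X_1)$. The variable $X_1$ is the only $L^2$ solution of $X_1=B_1+\int_0^1\mathbb E_t\Phi(X_1)dt$, and it is a $2$-Lipschitz function of $B$. If $\sup_z|\Phi(z+a)-\Phi(z)|\le\kappa$, then $|\zeta(t,z+a)-\zeta(t,z)|\le2\kappa$.*

*Proof.* The map $\xi\mapsto z+B_1-B_t+\int_t^1\mathbb E_s\Phi(\xi)ds$ is a $\frac18$-contraction of $L^2$. Let $\xi^{t,z}$ be its fixed point and put $\zeta(t,z)=\mathbb E\Phi(\xi^{t,z})$. The contraction property gives
$$\|\xi^{t,z}-\xi^{t,w}\|_2\le2|z-w|,\qquad\|\xi^{t,z+a}-a-\xi^{t,z}\|_2\le2\kappa,$$
and hence the bounds on $\zeta$. Put $X_t=B_t+\int_0^t\mathbb E_s\Phi(\xi^{0,0})ds$. Uniqueness implies $X_1=\xi^{t,X_t}$, which is (4.2). The Lipschitz dependence on $B$ follows from Gronwall's inequality. ∎

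**Lemma 4.2.** *Let $\mathcal K\subset L$ be closed and convex with $0\in\mathcal K$. Let $X$ solve (4.2), where $\zeta$ is bounded, $\frac14$-Lipschitz in space and $\operatorname{Im}\zeta\in\mathcal K$. Put $\mathcal G=\int_0^1\langle Z,dB\rangle+\frac12\int_0^1\langle Z,Z\rangle dt$.*

*(a) Let $f$ be holomorphic on a tube over a neighborhood of $\mathcal K$, with $f(x+iy)=O(e^{a|x|^2/2})$ for some $a<1$, locally uniformly in $y$. Then $\mathbb Ef(B_1)=\mathbb E[f(X_1)e^{-\mathcal G}]$.*

*(b) Let $\mathcal U$ be holomorphic near $L+i\mathcal K$, with bounded $1$-Lipschitz gradient on that set. Put $R=\mathcal U(X_1)-\mathcal G$ and $m_t=\mathbb E_t\nabla \mathcal U(X_1)-Z_t$. If $|m_t|\le\mathbb E_t\Delta$ for a random variable $\Delta\ge0$, then*
$$\mathbb E|R-\mathbb ER|^2\le8\,\mathbb E\Delta^2,\qquad\mathbb Ee^{4|R-\mathbb ER|}\le2\,\mathbb Ee^{512\Delta^2}.$$

*Proof.* (a) The function $h(t,z)=\mathbb Ef(z+B_1-B_t)$ is holomorphic in $z$ and solves the backward heat equation. By Itô's formula $h(t,X_t)e^{-\mathcal G_t}$ is a local martingale, where $\mathcal G_t$ is $\mathcal G$ with the integrals stopped at $t$. Since $Z$ is bounded and $a<1$, it is dominated by an integrable variable, by Doob's inequality.

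(b) For bounded adapted $W$ with $\operatorname{Im}W\in\mathcal K$, put
$$J(W)=\mathbb E\Big[\mathcal U\Big(B_1+\int_0^1W\,dt\Big)-\frac12\int_0^1\langle W,W\rangle dt\Big].$$
Then $\mathbb ER=J(Z)$, and Taylor's formula gives
$$\Big|J(W)-J(Z)-\mathbb E\int_0^1\langle m,W-Z\rangle dt\Big|\le\mathbb E\int_0^1|W-Z|^2dt.\tag{4.3}$$

Write $R-\mathbb ER=\int_0^1\langle h,dB\rangle$. Let $v=w1_{(s,s']}$, with $w$ real, bounded and known at time $s$. Replace $B$ by $B+\lambda\int_0^\cdot v$, and denote the resulting quantities by $Z^\lambda,R^\lambda$. Then $\mathbb ER^\lambda=J(Z^\lambda+\lambda v)+O(\lambda^2)$. Moreover, $Z^\lambda=Z$ before time $s$, and $|Z^\lambda-Z|\le|\lambda w|(s'-s)$ afterwards.

By Girsanov's theorem, the derivative of $\mathbb ER^\lambda$ at zero is $\mathbb E\int_s^{s'}\langle h,w\rangle dt$. Comparing with (4.3) and letting $s'\downarrow s$ yields
$$|\operatorname{Re}h_s|,\ |\operatorname{Im}h_s|\le|m_s|+\mathbb E_s\int_s^1|m_t|dt\le2\,\mathbb E_s\Delta .$$
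The first bound is now Itô's isometry. The second follows from Jensen's inequality and the bound $\mathbb Ee^{8N_1}\le(\mathbb Ee^{128\langle N\rangle_1})^{1/2}$ for continuous real martingales $N$ starting at zero. ∎

### 4.2. Positivity under small leverage

For a linear map $b:\mathbb R^d\to\mathbb S_k$, consider its graph $\{(b(\theta),\theta)\}\subset\mathbb S_k\oplus\mathbb R^d$. We write points of this direct sum as $x=(x',x'')$. The *leverage matrix* of $b$ is
$$\operatorname{Lev}(b)=\sum_a(x_a')^2,$$
where $(x_a)$ is an orthonormal basis of the graph. It equals $\mathbb E\,b(\theta)^2$ for $\theta$ Gaussian with covariance $(I+b^*b)^{-1}$. It is a regularized form of the matrix used by Barvinok and Rudelson (2021). Adding one variable to $b$ raises $\|\operatorname{Lev}(b)\|$ by at most one.

Let $\gamma\in[\alpha/2,\alpha]$ and put
$$v(\lambda)=-\log(1+i\lambda)+i\lambda+\lambda^2/2,\qquad V(z)=\gamma\operatorname{tr}v(z'/\sqrt\gamma).$$

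**Proposition 4.3.** *Let $k\le n$, $d<2n$, $\|b\|\le e^{3D}$ and $\|\operatorname{Lev}(b)\|\le32\mu$. There is $\Theta\in\mathbb S_k$ with $|\Theta|\le n$ and the following property. Let $L$ be the graph of $(\theta,\tau)\mapsto b(\theta)+\tau n\Theta$, and let $g$ be standard Gaussian in $L$. Then*
$$\mathbb E\,e^{V(g)+i\langle\ell,g\rangle}\ge e^{-Cn}\qquad\text{for all }\ell\in L\text{ with }|\ell|\le\eta^3\sqrt\gamma .$$

The extra direction $\Theta$ is there to keep the mean displacement of the contour small in operator norm.

*Proof.* The expectation is real by the symmetry $g\mapsto-g$. Put $\mathcal H=\mathbb S_k\oplus\mathbb R^{d+1}$, $p(x)=\|x'\|/\sqrt\gamma$ and $\mathcal K=\{x\in\mathcal H:p(x)\le\eta^{3/2}\}$.

*Step 1: A cutoff.* Let $q=\lceil100/\varepsilon\rceil$ and $\tilde v(\lambda)=v(\lambda)/(1+(\lambda/\eta)^{2q})$. Define $\tilde V$ from $\tilde v$ as above, and put $\Psi=\nabla\tilde V=\sqrt\gamma\,\tilde v'(z'/\sqrt\gamma)$.

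Represent $\tilde V$ and $\Psi$ by Cauchy integrals over the lines $\operatorname{Im}\lambda=\pm c\eta$. On these lines $\int|\tilde v|\le C\eta^4$ and $\int|\tilde v'|\le C\eta^3$. For $z\in\mathcal H+i\mathcal K$, the resolvent of $z'/\sqrt\gamma$ has norm at most $C/\eta$ there. Adding a matrix of rank $j$ changes a resolvent by a matrix of rank at most $j$. Hence, for $z,w\in\mathcal H+i\mathcal K$ and $S\in\mathbb S_k$ of rank at most $j$,
$$p(\Psi(z))\le C\eta^2,\qquad|\Psi(z)-\Psi(w)|\le C\eta|z-w|,\tag{4.4}$$
$$|\Psi(z+S)-\Psi(z)|\le C\eta^2\sqrt{\gamma j},\qquad|\tilde V(z+S)-\tilde V(z)|\le C\eta^3\gamma j.\tag{4.5}$$
We extend $\Psi$ to $\mathcal H^{\mathbb C}$ by projecting the imaginary part of its argument onto $\mathcal K$. The bounds on $\Psi$ persist, and $\Psi(-\bar z)=-\overline{\Psi(z)}$.

For $z=x+iy\in\mathcal H+i\mathcal K$, let $S(x)$ be the spectral part of $x'$ belonging to eigenvalues of modulus greater than $\eta^{5/4}\sqrt\gamma$. Let $j(x)$ be its rank. If $j(x)=0$, the choice of $q$ gives $|V-\tilde V|(z)\le1/n$. In general,
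$$\operatorname{Re}(V-\tilde V)(z)\le\tfrac12|S(x)|^2-c\eta^{5/2}\gamma j(x)+1.\tag{4.6}$$

To see this, write $S=S(x)$ and $j=j(x)$. We have
$$\operatorname{Re}\big(V(z)-V(z-S)\big)=\tfrac12|S|^2-\gamma\log\Big|\frac{\det(I+iz'/\sqrt\gamma)}{\det(I+i(z'-S)/\sqrt\gamma)}\Big| .$$
Let $A$ be the compression of $I-y'/\sqrt\gamma$ to the range of $S$. The Schur complements of the two matrices on this range are $A+iS/\sqrt\gamma+O(\eta^3)$ and $A+O(\eta^3)$, while their complementary blocks agree. The ratio therefore has modulus at least $e^{-C\eta^3j}(1+\eta^{5/2}/4)^{j/2}$. Now (4.6) follows from (4.5) and $j(x-S)=0$.

*Step 2: The choice of $\Theta$.* Let $L_0\subset\mathcal H$ be the graph of $b$, with orthogonal projection $\Pi_0$ and Brownian motion $B^0$. By contraction there is a unique $L^2$ solution of
$$X^0=B_1^0+\Pi_0\int_0^1\mathbb E_t\Psi(X^0)dt+(I-\Pi_0)\mathbb E\Psi(X^0).$$
After subtraction of the last term, Lemma 4.1 shows that $X^0$ is $2$-Lipschitz in $B^0$. By uniqueness, replacing $B^0$ by $-B^0$ turns $X^0$ into $-\overline{X^0}$. Hence $\mathbb E\Psi(X^0)=i\Theta$ with $\Theta\in\mathbb S_k$. By (4.4), $p(\Theta)\le C\eta^2$, and so $|\Theta|\le n$.

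Let $\Pi$ be the projection onto $L$. Then $\Pi-\Pi_0$ has rank one, and $|\Theta-\Pi\Theta|\le1/n$. By (G3),
$$w:=\mathbb E\|g'\|\le C\sqrt{\mu\log n}\le\eta^3\sqrt\gamma.\tag{4.7}$$

*Step 3: The contour.* On $L^{\mathbb C}$ put $\mathcal U=\tilde V+i\langle\ell,\cdot\rangle$, so that $\nabla \mathcal U=\Pi\Psi+i\ell$. Let $\Phi$ arise from $\Pi\Psi+i\ell$ by projecting its imaginary part onto $\mathcal K\cap L$. Take $X,Z$ from Lemma 4.1, with $B^0=\Pi_0B$, and take $R$ from Lemma 4.2. We may use
$$\Delta=|\nabla \mathcal U(X_1)-\Phi(X_1)|=\operatorname{dist}(\operatorname{Im}\nabla \mathcal U(X_1),\mathcal K\cap L).$$

Subtracting the two fixed point equations gives
$$\begin{aligned}X_1-X^0={}&(\Pi-\Pi_0)\Big(B_1+\int_0^1\mathbb E_t[\Psi(X^0)-i\Theta]dt\Big)+i(\ell+\Pi\Theta-\Theta)\\&+\int_0^1\mathbb E_t\big[(\Phi-\nabla \mathcal U)(X_1)+\Pi(\Psi(X_1)-\Psi(X^0))\big]dt.\end{aligned}$$
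The first term has $L^2$-norm at most $C$, by (G1). Hence $\|X_1-X^0\|_2\le C(1+|\ell|+\|\Delta\|_2)$. By (4.4), $\mathbb E\operatorname{Im}\nabla \mathcal U(X_1)$ therefore lies within $C\eta\|\Delta\|_2$ of a point of $L$ at which $p\le C\eta^2$.

The centered part $F$ of $\operatorname{Im}\nabla \mathcal U(X_1)$ is $1$-Lipschitz in $B$. By (G1), (G2) and (4.7), the event $\{p(F)>\eta^{3/2}/2\}$ has probability at most $e^{-c\eta^3\gamma}$. Since
$$\Delta\le C\eta\|\Delta\|_2+|F|\,1_{\{p(F)>\eta^{3/2}/2\}},$$
we obtain $\|\Delta\|_2\le1/n$. As $\Delta$ is $C\eta$-Lipschitz in $B$, also $\mathbb Ee^{1024\Delta^2}\le2$.

Write $x=\operatorname{Re}X_1$. The symmetry of Step 2 shows that $\mathbb Ex=0$, that $\mathbb E\Psi(X_1)$ is purely imaginary, and that $Y=\mathbb ER$ is real. From $|\Phi(z)|\le C\eta|z|+|\ell|$ and $|\tilde V(z)|\le C\eta|z|^2$ we get $|Y|\le Cn$. By Lemma 4.2(a),
$$\mathbb Ee^{V(g)+i\langle\ell,g\rangle}=e^Y\,\mathbb E\big[e^{R-Y}e^{(V-\tilde V)(X_1)}\big].\tag{4.8}$$

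By (G1), (G2) and (4.7), $j(x)=0$ with probability $1-o(1)$. By Lemma 4.2(b), this event contributes $1+o(1)$ to the last expectation. It remains to show that its complement contributes $o(1)$.

*Step 4: Covering the large eigenvalues.* Write $S^\perp=(I-\Pi)S$. For $j\ge1$ and $\sigma\in\{1,2,4,\dots\}$, let
$$\mathcal S_{j,\sigma}=\{S\in\mathbb S_k:\operatorname{rank}S\le j,\ |S^\perp|\le\sigma\}.$$
Since $(\Pi S)''=-(S^\perp)''$, we have $|\Pi S|\le e^{4D}\sigma$ on this set.

If $S,S_0\in\mathcal S_{j,\sigma}$ and $|\Pi(S-S_0)|\le\rho$, then $S-S_0$ has trace norm at most $\sqrt{2j}(\rho+2\sigma)$. By (G4), for $\rho\ge\eta\sigma$ such a piece of $\Pi\mathcal S_{j,\sigma}$ is covered by $\exp(Cjw^2/\eta^2)$ balls of radius $\rho/2$. After $CD$ halvings, $\mathcal S_{j,\sigma}$ is covered by at most $\exp(C\eta^3\gamma j)$ cells, each with a center $S_0\in\mathcal S_{j,\sigma}$ such that $|\Pi(S-S_0)|\le\eta\sigma$ on the cell.

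Fix a cell. Put $a=\Pi S_0$ and $G(y)=\sup_S\langle S-S_0,y\rangle$ for $y\in L$, with the supremum taken over the cell. Suppose that $S=S(x)$ lies in the cell and that $\sigma$ is minimal with $\sigma\ge|S^\perp|$. Then
$$\tfrac12|S|^2=\langle S,x\rangle-\tfrac12|S|^2\le\langle a,x\rangle-\tfrac12|a|^2+G(x-a)-\sigma^2/8+1.\tag{4.9}$$

*Step 5: The contribution of one cell.* By the Cameron–Martin formula,
$$\mathbb Ee^{\operatorname{Re}R+\langle a,x\rangle-|a|^2/2+G(x-a)}=\mathbb Ee^{\operatorname{Re}\hat R+G(\operatorname{Re}\hat X_1)}.\tag{4.10}$$
Here $\hat X,\hat Z,\hat R,\hat J$ are the objects of Lemma 4.2 for the drift $\zeta(t,\cdot+ta)$ and the function $\mathcal U(\cdot+a)$.

Since $a=S_0-S_0^\perp$, the bounds (4.4) and (4.5) give
$$|\Phi(z+ta)-\Phi(z)|\le\kappa:=C(\eta^2\sqrt{\gamma j}+\eta\sigma),\qquad0\le t\le1,$$
and likewise for $\nabla \mathcal U$. Lemma 4.1 and Gronwall's inequality give $|\hat X-X|+|\hat Z-Z|\le C\kappa$. Thus Lemma 4.2(b) applies to $\hat R$ with $\Delta+C\kappa$ in place of $\Delta$, and
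$$\mathbb Ee^{2|\hat R-\mathbb E\hat R|}\le Ce^{C\kappa^2}.$$

By (4.3), $|\mathbb E\hat R-\hat J(Z)|\le C(1+\kappa^2)$. Moreover,
$$\operatorname{Re}\hat J(Z)-Y=\operatorname{Re}\mathbb E[\tilde V(X_1+S_0-S_0^\perp)-\tilde V(X_1)]\le C\eta^3\gamma j+C\eta\sigma^2 .$$
Here we used (4.5) for $S_0$ and Taylor's formula for $S_0^\perp$, whose linear term has purely imaginary mean.

Finally, $G$ is $\eta\sigma$-Lipschitz, and $\mathbb EG(x)\le C\sigma\sqrt j\,w$ by (G2). By (G1) and the Cauchy–Schwarz inequality, (4.10) is at most $\exp(Y+C+C\eta^3\gamma j+C\eta\sigma^2)$.

Combining this with (4.6), (4.9) and the number of cells, the event $\{j(x)\ge1\}$ contributes at most
$$\sum_{j\ge1}\sum_\sigma\exp\big(C+C\eta^3\gamma j-c\eta^{5/2}\gamma j+C\eta\sigma^2-\sigma^2/8\big)=o(1)$$
to the last expectation in (4.8). ∎

### 4.3. Removing the leverage condition

**Proposition 4.4.** *Let $b:\mathbb R^n\to\mathbb S_n$ be linear with $\|b\|\le e^D$, and let $g$ be standard Gaussian in $\mathbb R^n$. Then*
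$$\mathbb E\big[e^{i\alpha\operatorname{tr}b(g)}\det(I+ib(g))^{-\alpha}\big]\ge e^{-CnD}.$$

*Proof.* We write the expectation as a positive mixture of the integrals in Proposition 4.3, plus a negligible remainder.

*Step 1: States and moves.* A *state* consists of a subspace $E\subset\mathbb R^n$, an exponent $\gamma$, a linear map $b$ from some $\mathbb R^d$ to the symmetric matrices on $E$, and a vector $z\in\mathbb R^d$. Put
$$\mathcal L(t)=e^{\langle t,t\rangle/2+\langle z,t\rangle}\det(I+b(t))^{-\gamma},\qquad F=(2\pi)^{-d}\int_{\mathbb R^d}\mathcal L(t+i\theta)d\theta .$$
The number $F$ is the same for all real $t$ with $I+b(t)\succ0$. Let $\Lambda\le1$ be the minimum of $\mathcal L$ over these $t$, attained at $t_*$, and put $u=I+b(t_*)$. Then $|F|\le\Lambda\le\sqrt\Lambda$. The initial state has $E=\mathbb R^n$, $\gamma=\alpha$ and $z=\alpha b^*I$, and we have to bound its value $F$ from below.

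There are two moves.

*Removing a unit vector $e\in E$.* Let $\xi\in E$ have density proportional to $|\langle\xi,e\rangle|^{2\gamma-1}e^{-|\xi|^2}$. Pass to $E\cap e^\perp$, the exponent $\gamma-\frac12$, the compression of $b$, and the vector $z-b^*(\xi\xi^\top)$. Lemma 2.3 gives $\mathcal L=\mathbb E\mathcal L_\xi$ and $F=\mathbb EF_\xi$.

The variable $\langle\xi,e\rangle^2$ is gamma distributed with shape $\gamma$ and scale $1$. Under the density $\mathcal L_\xi(t_*)/\Lambda$ its scale becomes $a=\langle e,u^{-1}e\rangle$. Conditioning on this variable and using Jensen's inequality, we get
$$\mathbb E\sqrt{\Lambda_\xi}\le\mathbb E\sqrt{\mathcal L_\xi(t_*)}\le\Big(\frac{2\sqrt a}{1+a}\Big)^\gamma\sqrt\Lambda.\tag{4.11}$$

*Adjoining a symmetric matrix $A$.* Pass to the map $(\theta,\tau)\mapsto b(\theta)+\tau A$ and the vector $(z,y)$, with $y\in\mathbb R$. Fourier inversion gives $F=\int F_y\,dy$.

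*Step 2: The procedure.* Write $\mathsf L=\operatorname{Lev}(\sqrt\alpha\,b)$. We begin by removing top eigenvectors of $\mathsf L$ until $\|\mathsf L\|\le\mu/2$. Call the resulting state *central* if there is a symmetric matrix $W$ on $E$ such that, with $\theta_0=\gamma b^*W-z$,
$$\|W-I\|\le\tfrac14,\qquad\gamma|W-I|^2+|\theta_0|^2\le n.\tag{4.12}$$
If it is central, we adjoin $A_0=W^{-1}-I-b(\theta_0)$. From then on we repeatedly apply the first applicable rule:

1. If $\|\mathsf L\|>\mu$, remove a top eigenvector of $\mathsf L$.
2. If $u$ has an eigenvalue outside $[\frac12,2]$, remove a corresponding eigenvector.
3. Otherwise put $\tilde b=\sqrt\gamma\,u^{-1/2}b\,u^{-1/2}$, take $\Theta$ from Proposition 4.3 for $\tilde b$, and adjoin $A=n\gamma^{-1/2}u^{1/2}\Theta u^{1/2}$.

In rule 3 we have $I+\tilde b^*\tilde b\succeq(I+\alpha b^*b)/8$, and hence $\|\operatorname{Lev}(\tilde b)\|\le32\mu$. If $x\in L$ is the point of the graph above $\theta\in\mathbb R^{d+1}$, then
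$$\mathcal L_y((t_*,0)+i\theta)=\Lambda\,e^{-\langle x,x\rangle/2+V(x)+i\langle\ell,x\rangle},\qquad\ell=(y-\gamma\operatorname{tr}u^{-1}A)\,\Pi e_{d+1},\tag{4.13}$$
where $1/(2n^2)\le|\Pi e_{d+1}|\le1$. If $|\ell|\le\eta^3\sqrt\gamma$, we stop with *success*. This happens on an interval of $y$ of length at least one, and on it Proposition 4.3 gives
$$F_y\ge\Lambda e^{-CnD}.\tag{4.14}$$

The other outcomes of rule 3, and all applications of rule 2, are called *charged*. After $\lfloor\alpha/2\rfloor$ charged moves we stop with *failure*. All choices can be made measurably.

We check that the parameters remain in range. Throughout, $\|b\|\le e^{2D}$ and $d<2n$. The quantity $\log\det(I+\alpha b^*b)\ge0$ starts below $CnD$ and grows by at most $CD$ when a matrix is adjoined. Removing $e$ lowers $|b(\theta)|^2$ by at least $|b(\theta)e|^2$, so it lowers this quantity by at least $\langle e,\mathsf Le\rangle$. By (4.1), the initial removals and those under rule 1 therefore number at most $\sqrt n$ in total. Hence the procedure terminates, and $\gamma\ge\alpha/2$ throughout.

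*Step 3: Failure is negligible.* By (4.11), no removal increases the total mass of $\sqrt\Lambda$, and rule 2 multiplies it by at most $e^{-c\alpha}$.

For a charged outcome of rule 3, put $\rho=\eta^3\sqrt\gamma/2$ and evaluate (4.13) at $x=i\rho\ell/|\ell|$. This gives $\Lambda_y\le\Lambda e^{\rho^2-\rho|\ell|}\le\Lambda e^{-\rho|\ell|/2}$. The integral of $\sqrt{\Lambda_y}$ over these outcomes is therefore at most $e^{-c\eta^6\alpha}\sqrt\Lambda$.

When $A_0$ is adjoined, evaluation at $(0,\pm e^{-3D})$ gives $\Lambda_y\le C\exp(-e^{-3D}|y|)$, so $\int\sqrt{\Lambda_y}\,dy\le e^{CD}$. Altogether, failures contribute at most $e^{CD-c\eta^6\alpha^2}$ to $F$ in absolute value.

*Step 4: Central states lead to success.* For $y=\gamma\langle A_0,W\rangle-1$, the gradient of $\log\mathcal L_y$ vanishes at $(\theta_0,1)$. At this point $u=W^{-1}$, and
$$\log\mathcal L_y=-\tfrac12|\theta_0|^2-\tfrac12+\gamma\big(\operatorname{tr}(I-W)+\log\det W\big)\ge-n-1 .$$
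The Hessian of $\log\mathcal L_y$ is at least $I$. Thus, for $y$ within $e^{-3D}$ of this value, $\Lambda_y\ge e^{-n-2}$ and $\frac12I\preceq u\preceq2I$. Also $\|\mathsf L\|\le\mu/2+1$, so rule 3 applies at once. By (4.14), the successes following a central state contribute at least $e^{-CnD}$.

*Step 5: Central states have probability at least $e^{-CnD}$.* Let $e_1,\dots,e_J$, with $J\le\sqrt n$, be the vectors removed initially. They are deterministic. Let $E$ be their orthogonal complement, so that $\gamma=\alpha-J/2$ and $z=b^*(\alpha I-\sum_l\xi_l\xi_l^\top)$. Write $\xi_l=a_l+g_l$ with $a_l\in E^\perp$ and $g_l\in E$. The matrix $G=(g_1,\dots,g_J)$ has independent $N(0,\frac12)$ entries and is independent of the $a_l$.

Since $J^2\le n$, the event that $|a_l-\sqrt\alpha\,e_l|\le e^{-3D}$ for all $l$ has probability at least $e^{-CnD}$. Fix such $a_l$. The linear map $G\mapsto b^*\sum_l(a_lg_l^\top+g_la_l^\top)$ has rank at most $n$. Split $G=G_0+G_1$ orthogonally, with $G_0$ in its kernel. The event $|G_1|\le e^{-3D}$ has probability at least $e^{-CnD}$ and is independent of $G_0$.

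Put $N=G_0G_0^\top-\mathbb EG_0G_0^\top$ and $N_0=\mathbb EG_1G_1^\top$. Then $\|N_0\|\le J/2$ and $|N_0|^2\le nJ$. Let $(N_1,N_2)$ be the projection of $(N,0)$ onto the graph of $\sqrt\alpha\,b|_E$. Then
$$b^*(N-N_1)=N_2/\sqrt\alpha,\qquad\mathbb E(|N_1|^2+|N_2|^2)\le nJ.$$

To estimate $\mathbb E\|N_1\|$ we may replace $G_0$ by $G$, by Jensen's inequality. Given $G$, the projection of $G\tilde G^\top+\tilde GG^\top$ is Gaussian with covariance at most $2\sup_x|x'G|^2$ times the identity, where $x$ runs over the unit vectors of the graph. Applying (G3) to the map $x\mapsto x'G$ gives $\mathbb E\sup_x|x'G|\le C\sqrt{(J+\mu)\log n}$. Now (G2) and (G3) yield $\mathbb E\|N_1\|\le C\mu\log n=o(\gamma)$.

Thus, with probability at least $\frac12$, we have $\|N_1\|\le\gamma/8$, $|N_1|^2+|N_2|^2\le CnJ$ and $|G_0|\le n$. On the intersection of our events put $W=I+(N_0-N_1)/\gamma$. Then
$$\theta_0=b^*(N-N_1)+O(1)=N_2/\sqrt\alpha+O(1),$$
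and (4.12) holds because $J=o(\alpha)$.

All successes contribute positively, and by Steps 4 and 5 their total is at least $e^{-CnD}$. By Step 3 and (4.1), this outweighs the failures. ∎

### 4.4. Proof of Theorem 2.7

By continuity assume $\Sigma=Q^{-1}\succ0$. By (2.2), $P_\alpha(Q+te_ie_i^\top,\mathbf m)\to0$ as $t\to\infty$, and hence
$$P_\alpha(Q,\mathbf m)=\int_0^\infty P_\alpha(Q+te_ie_i^\top,\mathbf m+e_i)\,dt.$$
So it suffices to treat $\mathbf m=(M,\dots,M)$ with $M=\lfloor e^{D/3}\rfloor$, for all $Q$.

Let $W\succ0$ maximize $\alpha\log\det W-\operatorname{tr}QW+M\sum\log W_{ii}$. A diagonal rescaling of $Q$ preserves the sign of $P_\alpha$, so we may assume $W_{ii}=1$. Then $Q=\alpha W^{-1}+MI$. Let $v_i$ be the columns of $(W/\alpha)^{1/2}$, so that $\alpha|v_i|^2=1$. Put
$$H(t)=\det\Big(I+\sum t_iv_iv_i^\top\Big)^{-\alpha},\qquad\phi(x)=\frac{M^{M+1}}{M!}x^Me^{-Mx}.$$
The Fourier transform of $\phi1_{\mathbb R_+}$ is $\hat\phi(\theta)=(1-i\theta/M)^{-M-1}$. By Cauchy's formula, $P_\alpha(Q,\mathbf m)$ is a positive multiple of
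$$(2\pi)^{-n}\int H(i\theta)\prod_j\hat\phi(\theta_j)\,d\theta.\tag{4.15}$$

We approximate $\phi$ by a mixture of Gaussians. Put $s=M^{-4}$, let $h$ be $N(0,s)$, and define $\psi(y)=1_{[1/2,2]}(y)\,\mathbb E\phi(y+ih)$. For $y\in[\frac12,2]$ we have $|\phi(y+ih)/\phi(y)-1|\le e^{3M|h|}-1$, so $|\psi-\phi|\le\phi/2$ there. Shift the path of integration in $\hat\psi$ back to the real axis. Since $\phi\le e^{-cM}$ at $\frac12$ and at $2$, this gives
$$|e^{-s\theta^2/2}\hat\psi(\theta)-\hat\phi(\theta)|\le Ce^{-cM}e^{-s\theta^2/2}\,\mathbb Ee^{(|\theta|+4M)|h|}\le Ce^{-cM}\qquad(|\theta|\le M^3).$$
On $|\theta|>M^3$, both functions have integral at most $e^{-cM}$ in absolute value. Hence (4.15) differs by at most $(CM)^ne^{-cM}$ from
$$\int f(x)\prod_j\psi(x_j)\,dx,\qquad f(x)=(2\pi)^{-n}\int e^{i\langle x,\theta\rangle-s|\theta|^2/2}H(i\theta)\,d\theta.\tag{4.16}$$

Fix $x\in[\frac12,2]^n$. Let $t$ minimize $e^{\langle x,t\rangle+s|t|^2/2}H(t)$, with minimum $\Lambda_x\le1$, and put $u=I+\sum t_iv_iv_i^\top$. From $H(t)\ge e^{-\sum t_i}$ we obtain
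$$s|t|\le2\sqrt n,\qquad\Lambda_x\ge e^{-|x-\mathbf 1|^2/(2s)}.$$
Stationarity gives $\alpha|u^{-1/2}v_i|^2=x_i+st_i\le4\sqrt n$. Thus $b(\theta)=s^{-1/2}\sum\theta_iu^{-1/2}v_iv_i^\top u^{-1/2}$ satisfies $\|b\|\le M^3\le e^D$. Moving the contour to $t+i\mathbb R^n$ and applying Proposition 4.4, we find $f(x)\ge\Lambda_xe^{-CnD}$.

The integrand in (4.16) is therefore nonnegative, and the cube of side $\sqrt s$ around $\mathbf 1$ contributes at least $e^{-CnD}$. This exceeds the approximation error. ∎

## 5. Proofs for rigid matrices

We reduce $\alpha$-permanents of arbitrary order to those covered by Theorem 2.7. We may assume $r=\lfloor\alpha/2\rfloor$ and $\delta=\exp(-n^{\varepsilon/50})$. Put
$$\beta=\frac{n+1}2,\qquad N=\exp(n^{\varepsilon/40}),\qquad s=n^3,\qquad\kappa=\delta/4,$$
and write $g_{Q,\mathbf m}(W)=e^{-\operatorname{tr}QW}\prod_iW_{ii}^{m_i}$. This is a log-concave function on the positive semidefinite cone.

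### 5.1. Comparison of exponents

**Lemma 5.1.** *Let $k\le n$, let $Q\in\mathbb S_k$ satisfy $I\preceq Q\preceq nI$, and let $\alpha/2\le\gamma\le n$. Put $\mathcal M=\max_{\mathbb S_k^+}g_{Q,\mathbf p}$. Then*
$$|P_\gamma(Q,\mathbf p)|\le(n+|\mathbf p|)^{Cn^2}\mathcal M .$$
*If $|\mathbf p|\le N$ or $2\gamma=k+1$, then also $P_\gamma(Q,\mathbf p)\ge(n+|\mathbf p|)^{-Cn^2}\mathcal M$.*

*Proof.* The case $\mathbf p=0$ is clear. Let $W$ be a maximizer, and put $t_i=p_i/W_{ii}$, with $t_i=0$ if $p_i=0$. The optimality conditions give $T\preceq Q$ and $\operatorname{tr}QW=|\mathbf p|$. In particular $\mathcal M=\prod(p_i/et_i)^{p_i}$, and $W_{ii}\ge1/n$ when $p_i\ge1$.

On the polydisc $|z_i|\le t_i|\mathbf p|/(1+|\mathbf p|)$ we have $|\det(Q-Z)|\ge(1+|\mathbf p|)^{-k}$. Cauchy's estimate and Stirling's formula give the upper bound.

By Barvinok (1995) and Pataki (1998), a nonempty intersection of $\mathbb S_k^+$ with $k+1$ affine hyperplanes contains a matrix whose rank $\rho$ satisfies $\rho(\rho+1)/2\le k+1$. So we may take $W=\sum_{l\le\rho}\lambda_le_le_l^\top$ with orthonormal $e_l$ and $\rho\le2\sqrt n$. Apply Lemma 2.3 successively to $e_1,\dots,e_\rho$, with $u=Q+T$, and differentiate by Leibniz's rule.

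All terms are nonnegative. If $2\gamma=k+1$ this follows from Theorem 2.2. If $|\mathbf p|\le N$ it follows from Theorem 2.7 with $\varepsilon/2$ in place of $\varepsilon$, because $\gamma-\rho/2\ge n^{1/2+\varepsilon/2}$.

Keep only the term in which the remaining determinant is not differentiated. Its integrand contains the factor $g_{Q,\mathbf p}(\sum\xi_l\xi_l^\top)$. Put $h=(n+|\mathbf p|)^{-10}$ and restrict $\xi_l$ to the ball of radius $h$ around $(\sqrt{\lambda_l}+2h)e_l$. There this factor is at least $\mathcal M/2$. The volume and all other factors together are at least $(n+|\mathbf p|)^{-Cn^2}$. ∎

### 5.2. Concentration near matrices of low rank

In this and the next subsection, $Q\in\mathbb S_n$ satisfies
$$I\preceq Q\preceq2I,\quad\text{and }Q-T\text{ has at most }r\text{ eigenvalues in }(-\kappa,\kappa)\text{ for every }T\succeq0.\tag{5.1}$$
Fix an arbitrary multi-index $\mathbf m$ and write $g=g_{Q,\mathbf m}$. Let $\pi$ be the probability law on $\mathbb S_n^+$ with density proportional to $\det(I+W)^{\alpha-\beta}g(W)$.

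**Lemma 5.2.** *Under $\pi$, the variables $\lambda_{r+1}(W)$ and $m_i/(1+W_{ii})$ have $L^s$-norm at most $(n/\kappa)^C$, uniformly in $\mathbf m$.*

*Proof.* Let $\mathcal A(h,a)$ be the set of $W$ for which some $W'\succeq0$ satisfies $|W'-W|\le h$ and $g(W')\ge e^ag(W)$. We claim that
$$\pi(\mathcal A(h,a))\le(2+4h)^{2n^2}e^{-a/2}.\tag{5.2}$$
Let $\mathcal B$ be the intersection of $\mathbb S_n^+$ with a ball of radius $2h$, and let $g_*=\max_{\mathcal B}g$. On the part of $\mathcal A(h,a)$ within distance $h$ of the center, $g\le e^{-a/2}\sqrt{gg_*}$. Contracting $\mathcal B$ by the factor $\frac12$ towards a maximizer and using log-concavity gives $\int_{\mathcal B}\sqrt{gg_*}\le2^{n^2}\int_{\mathcal B}g$. The weight $\det(I+W)^{\alpha-\beta}$ varies on $\mathcal B$ by a factor of at most $(1+4h)^{n^2}$. Integrating over the center proves (5.2).

If $m_i/(1+W_{ii})\ge a$, the choice $W'=W+e_ie_i^\top$ shows that $W\in\mathcal A(1,a-2)$.

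Now let $\lambda_{r+1}(W)\ge h$, and let $W'$ maximize $\log g(W')-|W'-W|^2/(2h)$ over $\mathbb S_n^+$. The optimality conditions read
$$Q-T=S-(W'-W)/h,\qquad S\succeq0,\qquad SW'=0,$$
where $t_i=m_i/W'_{ii}$, with $t_i=0$ if $m_i=0$. If $|W'-W|<\kappa h$, then $W'$ has rank greater than $r$. The kernel of $S$ then has dimension greater than $r$, which contradicts (5.1). So $|W'-W|\ge\kappa h$.

Since $\log g(W')-\log g(W)\ge|W'-W|^2/(2h)$, concavity along the segment from $W$ to $W'$ gives $W\in\mathcal A(\kappa h,\kappa^2h/2)$. Integrating the resulting tail bounds from (5.2) proves the lemma. ∎

### 5.3. Randomized pivoting

**Proposition 5.3.** *Under (5.1), $P_\alpha(Q,\mathbf m)>0$ for every $\mathbf m$.*

*Proof.* *Step 1: An expansion.* For an index set $I$, define a linear functional by $\mathcal R^I_\gamma[g_{u,\mathbf p}]=P_\gamma(u,\mathbf p)$, where $u\succ0$ is indexed by $I$. It obeys two identities:
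$$\mathcal R^I_\gamma[\varphi]=\sum_{\mathbf q}\mathcal R^I_\gamma\Big[\varphi\prod_{i\in I}e^{-W_{ii}}\frac{W_{ii}^{q_i}}{q_i!}\Big],\tag{5.3}$$
$$\mathcal R^I_\gamma[\varphi]=\frac{\pi^{-(|I|-1)/2}}{\Gamma(\gamma)}\int_{\mathbb R^I}|\xi_i|^{2\gamma-1}\mathcal R^{I\setminus i}_{\gamma-1/2}\big[\varphi(\xi\xi^\top+\cdot)\big]d\xi.\tag{5.4}$$
The first is a convergent Taylor expansion of $P_\gamma(u+T,\mathbf p)$ around $T=I$. The second follows from Lemma 2.3.

Start from $\mathcal R_\gamma[g]$. At stage $l=0,1,\dots$, stop if $l=2r$. Otherwise apply (5.3), which produces a multi-index $\mathbf q^{(l)}$. If all its entries are smaller than $2s$, stop. If not, apply (5.4) at the first index $i$ with maximal $q_i^{(l)}$, put $Y_l=\xi_i^2$, and continue.

On stopping at stage $j$, expand the polynomial in the remaining diagonal entries into monomials with exponents $\mathbf p$. Their coefficients are nonnegative. We obtain
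$$P_\gamma(Q,\mathbf m)=\int\prod_{l<j}\frac{Y_l^{\gamma}}{\Gamma(\gamma-l/2)}\,P_{\gamma-j/2}(Q',\mathbf p)\,d\nu,\tag{5.5}$$
where $\nu$ is a positive measure on the outcomes that does not depend on $\gamma$. Here $Q'$ is a principal submatrix of $Q$ plus a multiple of the identity, and $I\preceq Q'\preceq nI$. Absolute convergence for $\gamma=\alpha$ will follow from Step 2.

For $\gamma=\beta$ all the functionals are multiples of Lebesgue integrals, and (5.5) describes a random experiment. A matrix $W=W^{(0)}$ is drawn with density proportional to $g$. The $q_i^{(l)}$ are conditionally independent Poisson variables with means $W^{(l)}_{ii}$. The number $Y_l$ is the chosen diagonal entry of $W^{(l)}$, and $W^{(l+1)}$ is its Schur complement. Finally, $p_i$ is a sum of conditionally independent binomial variables with parameters $(m_i,W^{(j)}_{ii}/W_{ii})$ and $(q_i^{(l)},W^{(j)}_{ii}/W^{(l)}_{ii})$.

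Run the same experiment with $W$ drawn from $\pi$. Comparing (5.5) for $\gamma=\alpha$ and $\gamma=\beta$ shows that $P_\alpha(Q,\mathbf m)$ is a positive multiple of $\mathbb E\chi$, where
$$\chi=\prod_{l<j}\frac{\Gamma(\beta-l/2)}{\Gamma(\alpha-l/2)}\cdot\Big(\frac{\det(I+W)}{\prod_{l<j}Y_l}\Big)^{\beta-\alpha}\frac{P_{\alpha-j/2}(Q',\mathbf p)}{P_{\beta-j/2}(Q',\mathbf p)} .$$

Put
$$\tau_l=\operatorname{tr}W^{(l)},\qquad\Delta=1\vee\max_{l<j}\frac{1+\tau_l}{Y_l},\qquad\Omega=n+|\mathbf p|+\Delta+\tau_j .$$
The product $\prod Y_l$ is a principal minor of $W$, and $\lambda_{l+1}(W)\le\tau_l$. Hence $1\le\det(I+W)/\prod Y_l\le\Delta^n(1+\tau_j)^n$. By Lemma 5.1,
$$|\chi|\le\Omega^{Cn^2},\qquad\text{and}\qquad\chi\ge\Omega^{-Cn^2}\ \text{ if }\ \Omega\le N.\tag{5.6}$$

*Step 2: Moments of $\Omega$.* Condition on $W$ and on the stages before $l$. Put $x_i=W^{(l)}_{ii}$, $x_*=\max x_i$ and $a_i=(1+x_*)/x_i$. Suppose that $a_i\ge8$, and put $\theta=\sqrt{a_i/2}$. If $i$ is chosen, then $q_i\ge2s$ and $q_i\ge q_*$, where $q_*$ is the count at a maximizer of $x$. The probability of this is at most
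$$\mathbb E\theta^{2q_i-q_*-2s}\le2\theta^{-2s}=2(2/a_i)^s,$$
by the Poisson generating function. Therefore $\|\Delta\|_s\le n^C$.

The conditional probability of stopping at a stage $l<2r$ is at most $\mathbb E2^{2s-q_*}=4^se^{-x_*/2}$. Hence $\|\tau_j1_{\{j<2r\}}\|_s\le n^C$.

If $j=2r$, then
$$\Delta^{-2r}\prod_{l<2r}\tau_l\le\prod_{l<2r}Y_l\le\prod_{l=1}^{2r}\lambda_l(W)\le\lambda_{r+1}(W)^r\prod_{l<r}\tau_l .$$
Since $\tau_l$ is decreasing, this gives $\tau_j\le\Delta^2\lambda_{r+1}(W)$.

Finally, $|\mathbf p|$ is conditionally a sum of independent Bernoulli variables. As $W^{(j)}_{ii}\le W^{(l)}_{ii}$, its conditional mean is at most
$$(1+\tau_j)\sum_i\Big(\frac{m_i}{1+W_{ii}}+\sum_l\frac{q_i^{(l)}}{1+W^{(l)}_{ii}}\Big).$$
Each ratio in the inner sum has $L^s$-norm at most $Cs$. A Bernoulli sum with mean $a$ has $L^s$-norm at most $C(a+s)$. With Lemma 5.2 and Hölder's inequality we conclude that
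$$\|\Omega\|_{s/4}\le(n/\kappa)^C\le\tfrac12\sqrt N .$$

*Step 3: Conclusion.* With probability at least $\frac12$ we have $\Omega\le N$. By (5.6) and Markov's inequality,
$$\mathbb E\chi\ge\tfrac12N^{-Cn^2}-\mathbb E\big[\Omega^{Cn^2}1_{\{\Omega>N\}}\big]\ge\tfrac12N^{-Cn^2}-N^{Cn^2-s/8}>0.\qquad∎$$

### 5.4. Proof of Theorem 2.5

Admissibility and rigidity are invariant under scaling, so let $\|K\|=\frac12$. Put $A=I-K$, $Q=A^{-1}$ and $h=\delta/2$. We first verify (5.1).

Clearly $I\preceq Q\preceq2I$. Also $(A+hI)^{-1}\preceq Q-\kappa I$ and $(A-hI)^{-1}\succeq Q+\kappa I$. For $A_1,T\succ0$, the matrices $A_1^{-1}-T$ and $T^{-1}-A_1$ have the same inertia, since in both cases it is determined by the position of the eigenvalues of $TA_1$ relative to one.

Apply this to $A_1=A\pm hI$. For $T\succ0$, the number of eigenvalues of $Q-T$ in $[-\kappa,\kappa]$ is then at most the number of eigenvalues of $T^{-1}-A=K-(I-T^{-1})$ in $[-h,h]$. By rigidity this is at most $r$. Continuity gives (5.1) for all $T\succeq0$.

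By Proposition 5.3 and (2.2), $\operatorname{per}_\alpha(A[\mathbf m])\ge0$ for every $\mathbf m$. Since $\|A\|<1$, the series (2.1) converges on the closed unit polydisc. For $t\in\mathbb R_+^n$ it gives
$$\det(K+T)^{-\alpha}=\sum_{\mathbf m}\frac{\operatorname{per}_\alpha(A[\mathbf m])}{\mathbf m!}\prod_{i=1}^n(1+t_i)^{-\alpha-m_i}.$$
After multiplication by $\det(K)^\alpha$, this exhibits (1.1) with $\Sigma=K^{-1}$ as the Laplace transform of a mixture of products of gamma laws. ∎
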